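# Partial regularity for a polymer crystal growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a front moving in $\mathbb R^N$ with normal velocity $g(v)>0$, where the temperature $v$ solves a heat equation whose source is carried by the front. Global weak solutions were constructed by Cardaliaguet, Ley and Monteillet. We prove that, for smooth data of any size and in any dimension, every weak solution is a $C^\infty$ classical solution outside a closed rectifiable set of finite $\mathcal H^{N-1}$ measure. In particular, at almost every time the singularities of the front have finite $\mathcal H^{N-2}$ measure. The dimension of the singular set is optimal. The main point is that, along the front, the temperature depends only quadratically on the oscillation of the normal.

## 1. Introduction

We investigate the regularity of the solutions of

$$
\begin{cases}
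u_t=g(v)|Du| &\text{in }\mathbb R^N\times(0,T),\\
v_t-\Delta v+\kappa\, g(v)\,\mathcal H^{N-1}\lfloor\{u(\cdot,t)=0\}=0&\text{in }\mathbb R^N\times(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\mathbb R^N.
\end{cases}\tag{1.1}
$$

Here $\Gamma(t)=\{u(\cdot,t)=0\}$ is the surface of a growing polymer crystal and $v$ is the temperature. The surface advances with speed $g(v)$ and exchanges latent heat as it moves. Thus (1.1) is a two-phase Stefan problem with a kinetic law and no surface tension.

Friedman and Velázquez [8] constructed smooth solutions for short times. In general the front later develops edges and changes topology. Global weak solutions were obtained by Su and Burger [13] in the plane, and by Cardaliaguet, Ley and Monteillet [3] in any dimension. It is proved in [3] that $\Gamma(t)$ has an interior paraboloid property and is contained in finitely many Lipschitz graphs, and that $v$ is log-Lipschitz in space. To our knowledge, these solutions were not known to be classical near any point of the front once singularities have appeared.

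Fine regularity theories exist for two neighbouring problems. For the one-phase Stefan problem without kinetic law, see [1, 7] and, in the supercooled case, [5]. These works use a reduction to the obstacle problem, which is not available for (1.1). For an eikonal equation with prescribed smooth coefficients, Itoh and Tanaka [9] and Li and Nirenberg [11] proved that the closure of the singular set has finite $\mathcal H^{N-1}$ measure. Castelpietra and Rifford [4] gave a proof for $C^{2,1}$ Hamiltonians. In (1.1), however, $Dv$ jumps across the front as soon as $\kappa\ne0$, and each singularity acts instantly on the whole front through the heat equation.

Our aim is to show that the conclusion of [9, 11] nevertheless holds for (1.1). We use the notion of solution of [3].

**Definition 1.1.** A solution of (1.1) is a bounded, uniformly continuous map $(u,v):\mathbb R^N\times[0,T]\to\mathbb R^2$ with the given initial values, such that $\int_0^T\mathcal H^{N-1}(\Gamma(t))\,dt<\infty$, the first equation holds in the viscosity sense, and the second holds in the sense of distributions.

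Our assumptions, denoted by **(A)**, are the following.

- **(A1)** $N\ge2$, $\kappa\in\mathbb R$, and $g\in C^\infty(\mathbb R)$ is Lipschitz continuous with $0<A\le g\le B$.
- **(A2)** $v_0$ is smooth, and bounded together with each of its derivatives.
- **(A3)** $u_0$ is bounded and Lipschitz continuous, and $\{u_0>0\}$ is a smooth bounded open set, possibly disconnected, with boundary $\Gamma_0=\{u_0=0\}$. Its closure is denoted by $K_0$.

Under (A), a solution exists for every $T>0$ by [3, Theorem 1.2]. For $x\notin K_0$, let $z(x)$ be the first time at which $u(x,\cdot)\ge0$, with $z(x)=T$ if there is none. Let $\Omega=\{0<z<T\}$ be the region swept by the front. The *singular set* $\Sigma$ is the closure in $\Omega$ of the set of points where $z$ is not differentiable.

**Theorem 1.2.** *Assume (A), let $T>0$, and let $(u,v)$ be any solution of (1.1).*

*(i) The function $z$ is $C^\infty$ in $\Omega\setminus\Sigma$. Near $(x,z(x))$, for $x\in\Omega\setminus\Sigma$, the front is a smooth moving hypersurface, $v$ is $C^\infty$ up to it from each side, and*

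$$V=g(v),\qquad \partial_\nu v^{\rm out}-\partial_\nu v^{\rm in}=\kappa V,$$

*where $\nu$ is the outer normal and $V$ the normal velocity.*

*(ii) $\Sigma$ is the image of an open subset of $\Gamma_0$ under a Lipschitz map, and*

$$\mathcal H^{N-1}(\Sigma)+\int_0^T\mathcal H^{N-2}\big(\Sigma\cap\Gamma(t)\big)\,dt\le C,$$

*where $C$ depends only on the data and on $T$.*

*(iii) If two components of $K_0$ lie in the same component of $K_0\cup\Omega$, then $\mathcal H^{N-1}(\Sigma)>0$.*

So, at almost every time, a planar crystal is smooth except at finitely many points, and a crystal in $\mathbb R^3$ is smooth outside a closed set of finite length. By (iii), the dimension in (ii) is attained whenever two crystals merge.

The interior ball condition of [3] would not suffice in (A3). Even for constant $g$, a $C^{1,1}$ initial front can produce a set $\Sigma$ of positive Lebesgue measure [12, Section 3]. On the other hand, only the values of $g$ on the range of $v$ matter, so the theorem covers the kinetic undercooling law $V=-v$ as long as $\sup v<0$. We neither use nor prove uniqueness.

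Let us describe the proof. As in [3, 13], we follow the extremal trajectories of the control problem associated with the eikonal equation. All constants are measured in terms of the time $s$ during which a trajectory will remain extremal. Since the heat kernel is even, a tilt of size $\beta$ of the front changes the temperature *on the front* only at order $\beta^2$. Hence a pointwise $C^{1,\alpha}$ estimate on the front yields an expansion of order $1+2\alpha$ of the velocity along it, which in turn improves the front.

Iterating, we find that the velocity has a tangential Hessian of size $O(1/s)$. The critical size for the linearized characteristic system is $1/s^2$, so this system can be controlled up to the singular set. We deduce that points with $s>0$ form an open set, on which a second iteration gives smoothness. Finally we show that the lifetime of an extremal is a Lipschitz function of its starting point.

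Section 2 contains preliminary estimates. Sections 3 and 4 deal with the heat equation and the eikonal equation respectively. Smoothness is proved in Section 5, and the size of $\Sigma$ is estimated in Section 6.

**Notations:** We write $x=(x',x_N)\in\mathbb R^{N-1}\times\mathbb R$. The symbol $D$ denotes space derivatives and $D_\Gamma$ tangential ones. For a unit vector $\nu$ we set $\Pi=I-\nu\otimes\nu$. Constants $C$ depend only on the data, on $T$, and on the exponents and orders of differentiation under consideration. For $0<s\le T$ we set $\lambda=\lambda(s)=\log(eT/s)$, so that $\lambda\le Cs^{-\varepsilon}$ for each $\varepsilon>0$.

## 2. Representation formulae and first estimates on the front

From now on $(u,v)$ is a fixed solution and $c=g(v)$. Much of this section adapts [3, Sections 2 and 3]. We give proofs because we start from a merely continuous $v$, and because we also need an exterior estimate.

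### 2.1. The minimal time function and its extremals

As in [3], we let the motion begin slightly before time $0$. Let $d_0$ be the signed distance to $\Gamma_0$, negative inside $K_0$. Fix $t_0>0$ such that $d_0$ is smooth near $\{|d_0|\le At_0\}$. We set $z=d_0/A$ in $K_0$, $c=A$ for $t<0$, and

$$K(t)=\{z\le t\},\qquad \Gamma(t)=\{z=t\}\qquad(-t_0\le t<T).$$

An *extremal* on $[-t_0,\tau]$, where $0\le\tau\le T$, is a Lipschitz curve $\gamma$ such that $z(\gamma(t))=t$ for all $t$ and $|\dot\gamma|\le c(\gamma,t)$ a.e. For $t\le0$ it is a segment normal to $\Gamma_0$.

**Lemma 2.1.** *(i) $z$ is $1/A$-Lipschitz, $\Omega$ is bounded, and $\{z=t\}=\{u(\cdot,t)=0\}$ for $0\le t<T$.*

*(ii) Every point of $\Omega\cup\Gamma_0$ is the endpoint of an extremal. Moreover $|Dz(x)|=1/c(x,z(x))$ at each point of differentiability in $\Omega$.*

*(iii) If $x(\cdot)$ is absolutely continuous, so is $d(t)=\operatorname{dist}(x(t),K(t))$, and*

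$$\dot d\le|\dot x|-c(\pi,t)\quad\text{a.e. on }\{d>0\},\tag{2.1}$$

*where $\pi\in\Gamma(t)$ is any point of $K(t)$ nearest to $x(t)$.*

**Proof:** Suppose that $A\le a\le c\le b\le B$ on $\overline B(x,Bh)\times[t,t+h]$, with $t\ge0$. Comparison with the Lax formula in the cone of dependence gives

$$\max_{\overline B(x,ah)}u(\cdot,t)\le u(x,t+h)\le\max_{\overline B(x,bh)}u(\cdot,t).\tag{2.2}$$

Take first $a=A$ and $b=B$. Then $u$ is nondecreasing in time, $\Omega$ is bounded, and $K(t)$ is Lipschitz in $t$ for the Hausdorff distance. Moreover $\max(z,0)$ and $\min(T,\inf\{t;\,u(\cdot,t)>0\})$ are both $1/A$-Lipschitz. They coincide, for otherwise $u$ would vanish on an open subset of $\mathbb R^N\times(0,T)$, against Definition 1.1. This proves (i).

Since $c$ is uniformly continuous for $t\ge0$, (2.2) also gives, uniformly for $x\in\Gamma(t)$,

$$\overline B\big(x,(c(x,t)-o(1))h\big)\subset K(t+h),\qquad \operatorname{dist}(x,\Gamma(t-h))\le(c(x,t)+o(1))h,$$

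as long as the times involved lie in $[0,T)$. Iterating the second relation and using Ascoli's theorem produces an extremal ending at $x$. The first relation gives $|Dz|\le1/c$, and differentiation along the extremal gives equality. It also implies (iii), which is clear for negative times. □

### 2.2. Representation of the temperature

Let $\mu=c\,\mathcal H^{N-1}\lfloor\Gamma(t)\,dt$ on $0<t<T$. By the coarea formula, $\mu$ is the image of the Lebesgue measure on $\Omega$ under $y\mapsto(y,z(y))$.

Let $G$ be the heat kernel, extended by $0$ for $t\le0$. Let $\phi$ be a smooth function of $(|x|^2,t)$, equal to $1$ near the origin and supported in $\{|x|<1,|t|<1\}$. We set

$$G_1(x,t)=G(x,t)\big(\phi(x,t)-\phi(2x,4t)\big),\qquad G_r(x,t)=r^{-N}G_1(x/r,t/r^2),$$

$$v_r=-\kappa\,G_r*\mu,\qquad v_*=e^{t\Delta}v_0-\kappa\big((1-\phi)G\big)*\mu .$$

Sums over $r$ always run over $r=1,\frac12,\frac14,\dots$ The function $v_*$ is smooth with bounded derivatives. Since $G_1$ is radial,

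$$DG_r(x,t)=r^{-N-2}\,x\,H(x/r,t/r^2)\quad\text{for some }H\in C_c^\infty.\tag{2.3}$$

**Lemma 2.2.** *We have $v=v_*+\sum_r v_r$, and $v(\cdot,t)$ is Hölder continuous, uniformly in $t$.*

**Proof:** Let $E=\{y\in\Omega\cap B(x,r);\ t-r^2\le z(y)\le t\}$. Take $y\in E$ and $2Br^2<\rho\le Bt_0$, and follow an extremal backwards from $y$ for the time $\rho/B$. We reach a point $y_1$ with $|y_1-y|\le\rho$, and the ball $B(y_1,A\rho/(2B))$ misses $E$.

We now use the standard counting argument for porous sets. There is an integer $k$ such that, for small $r$, if a cube of side between $Cr^2$ and $2r$ is cut into $k^N$ equal cubes, one of them misses $E$. Iterating gives $|E|\le Cr^{N+\varepsilon}$ for some $\varepsilon\in(0,1)$.

Therefore $|v_r|+r|Dv_r|\le Cr^\varepsilon$. The series converges uniformly, and its sum is $C^\varepsilon$ in space. The identity follows from uniqueness of bounded solutions of the heat equation. □

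### 2.3. Interior and exterior paraboloids

We shall see that extremals satisfy $\dot\gamma=c\,\nu$ for a continuous unit vector $\nu(t)$, their *direction*. For $\alpha\in(0,1)$, we say that $(\mathbf P_\alpha)$ holds if, for every extremal on $[-t_0,\tau]$, every $t\in[0,\tau]$ with $t<T$, and every $y$,

$$z(\gamma(t)+y)\ge t\ \Longrightarrow\ \nu(t)\cdot y\ge-C|y|^{1+\alpha},\tag{2.4}$$

$$z(\gamma(t)+y)\le t<\tau\ \Longrightarrow\ \nu(t)\cdot y\le C|y|^{1+\alpha}(\tau-t)^{-\alpha}.\tag{2.5}$$

These conditions are trivial for $|y|\ge1/C$ and for $|y|\ge(\tau-t)/C$ respectively. In particular $(\mathbf P_\alpha)$ implies the same property for smaller exponents.

**Lemma 2.3.** *Suppose that $c(\cdot,t)$ is uniformly $C^{2\theta}$, with $0<\theta<1/2$. Then extremals satisfy $\dot\gamma=c\,\nu$ with $|\nu|=1$ and $\|\nu\|_{C^\theta}\le C$, and $(\mathbf P_\alpha)$ holds for $\alpha=\theta/(2+\theta)$.*

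**Proof:** Let $t_1<t_2\le\tau$ and $L=\int_{t_1}^{t_2}c(\gamma(t),t)\,dt$. For $x,\bar x\in\overline B(\gamma(t_1),2L)$ we claim that

$$z(x)\le t_1,\quad z(\bar x)\ge t_2\ \Longrightarrow\ |x-\bar x|\ge L-CL^{1+2\theta}.\tag{2.6}$$

Otherwise, move from $x$ to $\bar x$ along the segment with speed $c(\gamma(t),t)(1-CL^{2\theta})$, starting at time $t_1$. The nearest point $\pi$ in (2.1) stays within $6L$ of $\gamma(t)$. For $C$ large, (2.1) shows that the moving point remains in $K(t)$. It reaches $\bar x$ before $t_2$, a contradiction.

Write $\dot\gamma=c\nu$ with $|\nu|\le1$, and let $e$ be the direction of $\gamma(t_2)-\gamma(t_1)$. By (2.6),

$$\int_{t_1}^{t_2}c\,|\nu-e|^2\le2\int_{t_1}^{t_2}c\,(1-\nu\cdot e)\le CL^{1+2\theta}.$$

Campanato's criterion [2] gives $\nu\in C^\theta$, and then $|\nu|=1$. Consequently $|\gamma(t_2)-\gamma(t_1)-L\nu(t_i)|\le CL^{1+\theta}$ for $i=1,2$.

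Let $h=|y|\le L$, and note that $|L\nu\pm y|\le L\pm\nu\cdot y+h^2/(2L)$. In the situation of (2.4), apply (2.6) with $t_2=t$, $x=\gamma(t_1)$ and $\bar x=\gamma(t)+y$. This gives

$$-\nu(t)\cdot y\le h^2/(2L)+CL^{1+\theta},$$

and we choose $L=h^{2/(2+\theta)}$. For (2.5), take $t_1=t$, $x=\gamma(t)+y$ and $\bar x=\gamma(t_2)$. We get the same bound for $\nu(t)\cdot y$, and choose $L=\min\{h^{2/(2+\theta)},A(\tau-t)\}$. □

**Corollary 2.4.** *For all $k\ge0$,*

$$|D^kv_r|\le Cr^{1-k},\qquad |v(x,t)-v(y,t)|\le C|x-y|\big(1+|\log|x-y||\big).\tag{2.7}$$

*In particular Lemma 2.3 applies with every $\theta<1/2$.*

**Proof:** By Lemmas 2.2 and 2.3, (2.4) holds for some $\alpha>0$. Cover the unit sphere by finitely many caps of radius $1/4$. If two close points $x,y\in\Gamma(t)$ are reached with directions in the cap centred at $e$, then (2.4) gives $|e\cdot(x-y)|\le|x-y|/2$. So $\Gamma(t)$ is covered, in each small ball, by a bounded number of Lipschitz graphs. Hence $\mu(B(x,r)\times[t-r^2,t])\le Cr^{N+1}$. This gives the first bound, and summation gives the second. □

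## 3. A priori estimates for the heat equation along the front

We say that a point of $\Gamma(t)$, $t\ge0$, has *margin* $s>0$ if it lies on an extremal defined on $[-t_0,t+s]$. In this section we assume $(\mathbf P_\alpha)$ and fix a point $x_0=\gamma(t)$ with margin $s$. We choose coordinates such that $x_0=0$ and $\nu(t)=e_N$, and we set

$$\beta(r)=\min(1,r/s)^\alpha .$$

### 3.1. Flatness of the front

**Lemma 3.1.** *Let $x_0,x_1\in\Gamma(t)$ with $|x_1-x_0|\le r$, and let $\nu_0,\nu_1$ be unit vectors. Suppose that, for $|y|\le2r$ and $i=0,1$,*

$$z(x_i+y)\ge t\Rightarrow\nu_i\cdot y\ge-rb,\qquad z(x_0+y)\le t\Rightarrow\nu_0\cdot y\le rb .$$

*Then $|\nu_1-\nu_0|\le4b$.*

**Proof:** Let $e$ be the direction of $\nu_0-\nu_1$, so that $e\cdot\nu_0=-e\cdot\nu_1=|\nu_1-\nu_0|/2$. If $z(x_1+re)\ge t$, this number is at most $b$. Otherwise $\nu_0\cdot(x_1-x_0+re)\le rb$, while $\nu_0\cdot(x_1-x_0)\ge-rb$, so it is at most $2b$. □

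Thus every extremal reaching $\Gamma(t)\cap\overline B(x_0,r)$ does so with a direction within $C\beta(r)$ of $\nu(t)$. In particular the direction at a point with positive margin is unique.

**Lemma 3.2.** *There is $\varepsilon_0>0$ such that, if $r\le\varepsilon_0s$ and $\max(0,t-r^2)\le t'\le t$, the part of $\Gamma(t')$ in $\{|y'|<4r,\ |y_N|<4r\}$ is a graph $y_N=f(y',t')$ over $\{|y'|<4r\}$. Moreover, in this range,*

$$|f|\le Cr\beta(r),\qquad |f(x',t'')-f(y',t')|\le C\beta(r)|x'-y'|+C|t''-t'| .$$

**Proof:** The point $\gamma(t')$ has margin $s$, and $|\gamma(t')|\le Br^2$. By Corollary 2.4, $|\nu(t')-e_N|\le Cr^\alpha\le C\beta(r)$. We work in the cylinder of size $5r$.

By $(\mathbf P_\alpha)$, we have $z<t'$ where $y_N<-Cr\beta(r)$, and $z>t'$ where $y_N>Cr\beta(r)$. So each vertical line meets $\Gamma(t')$. All directions on $\Gamma(t')$ are within $C\beta(r)$ of $e_N$. Applying (2.4) at two points $x,y\in\Gamma(t')$ therefore gives $|x_N-y_N|\le C\beta(r)|x-y|$. The bound in time is obtained by following an extremal backwards. □

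### 3.2. Expansion of the velocity

The next statement is the key estimate of the paper. Subscripts $0$ and $1$ refer to values at $x_0$ and $x_1$.

**Proposition 3.3.** *Assume $(\mathbf P_\alpha)$. Let $x_0\in\Gamma(t)$ have margin $s$, let $x_1=x_0+y\in\Gamma(t)$, and set $h=|y|$.*

*(i) There is a vector $q_0=q(x_0)$ with $|q_0|\le C\lambda$ such that, for $0<\theta<1$ with $\theta\le2\alpha$,*

$$|c_1-c_0-q_0\cdot y|\le Ch(h/s)^\theta,\qquad |c_1-c_0|\le C\lambda h.\tag{3.1}$$

*(ii) Suppose that $\sigma=2\alpha-1>0$. Then (3.1) holds with $\theta=1$, and there is a symmetric matrix $M_0=M(x_0)=\Pi_0M_0\Pi_0$ with $|M_0|\le C/s$ such that*

$$\big|c_1-c_0-q_0\cdot y-\tfrac12M_0y\cdot y\big|\le Ch(h/s)^{1+\sigma}.\tag{3.2}$$

*If $x_1$ also has margin $s$, then*

$$|q_1-q_0|+s|M_1-M_0|\le C(h/s)^\sigma,\tag{3.3}$$

$$|\Pi_0(q_1-q_0)-M_0y|\le C(h/s)^{1+\sigma}.\tag{3.4}$$

*The fields $q$ and $M$ are Borel, and do not depend on $\alpha$ or $s$.*

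**Proof:** For (i) we may assume that $2\alpha=\theta<1$. We treat both parts together, and use (i) in the proof of (ii).

*Step 1: the dyadic pieces.* On the graphs of Lemma 3.2 we have $\mu=\psi\,dy'dt'$, with $\psi=c\sqrt{1+|Df|^2}$. There is a function $\ell(y',t')$, affine in $y'$ with slope at most $C\lambda$, such that for every $r\le\varepsilon_0s$

$$|\psi-\ell|\le C\beta(r)^2\qquad\text{for }|y'|<4r,\ \max(0,t-r^2)\le t'\le t .$$

Indeed $|\psi-c|\le C\beta(r)^2$. In case (i), we take $\ell=c(\gamma(t'),t')$ and use (2.7). In case (ii), we add the term $q(\gamma(t'))'\cdot(y'-\gamma(t')')$ and use (3.1) with $\theta=\sigma$. The omitted vertical term is at most $C\lambda r\beta(r)\le C\beta(r)^2$.

For $r\le\varepsilon_0s$ and $x$ near $0$, compare

$$v_r(x,t)=-\kappa\int_0^t\!\!\int G_r\big(x'-y',x_N-f(y',t'),t-t'\big)\,\psi\,dy'dt'$$

with

$$\bar v_r(x')=-\kappa\int_0^t\!\!\int G_r(x'-y',0,t-t')\,\ell\,dy'dt'.$$

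The function $\bar v_r$ is affine, with slope at most $Cr\lambda\le C\beta(r)$. Set $\bar v_r=0$ for $r>\varepsilon_0s$, and $F_r=v_r(\cdot,t)-\bar v_r$.

The kernel and its $x'$-derivatives are even in the vertical variable, and the domain of integration has measure at most $Cr^{N+1}$. Hence, in the slab $S_r=\{|x'|\le r,\ |x_N|\le Cr\beta(r)\}$,

$$|D_{x'}^kF_r|\le Cr^{1-k}\beta(r)^2,\qquad |D_{x'}^k\partial_NF_r|\le Cr^{-k}\beta(r).$$

For $r>\varepsilon_0s$ these bounds follow from (2.7). Using (2.7) for the remaining derivatives, we obtain

$$|D^kF_r[w_1,\dots,w_k]|\le Cr^{1-k}\beta(r)^{2-j}\quad\text{in }S_r,\tag{3.5}$$

whenever the $w_i$ are unit vectors, all but $j$ of which satisfy $|w_i\cdot e_N|\le C\beta(r)$.

If $x\in\Gamma(t)$ and $\max(r,|x|)\le h\le\varepsilon_0s$, then $|x_N-f(y',t')|\le Cr\beta(h)$ on the support of the integrand. The same comparison gives

$$|F_r(x)|\le Cr\beta(h)^2.\tag{3.6}$$

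At $x_0$ we have $|Dv_r|\le C\beta(r)$ and $|\Pi D^2v_r\Pi|\le C\beta(r)^2/r$. We may therefore define

$$q^v=Dv_*+\sum_rDv_r,\qquad M^v=\Pi D^2v_*\Pi+\sum_r\Pi D^2v_r\Pi,$$

the latter when $\alpha>1/2$. They satisfy $|q^v|\le C\lambda$ and $|M^v|\le C/s$.

*Step 2: estimates for $v$ when $h\le\varepsilon_0s$.* We have $|y_N|\le Ch\beta(h)$ and $|\Pi_1-\Pi_0|\le C\beta(h)$. The functions $v_r$ and $F_r$ have the same Taylor remainders of first and second order. For $r\ge h$ the segment $[0,y]$ lies in $S_r$, and we use Taylor's formula with (3.5). For $r<h$ we bound each term separately, by (3.6) and by (3.5) at the point concerned. Up to a constant, the contributions of $v_r$ are as follows.

| Quantity | $r\ge h$ | $r<h$ |
|---|---|---|
| Remainder in (3.1) | $h^2\beta(r)^2/r$ | $r\beta(h)^2+h\beta(h)\beta(r)$ |
| Remainder in (3.2) | $h^3\beta(r)^2/r^2+h^2\beta(h)\beta(r)/r$ | $r\beta(h)^2+h\beta(h)\beta(r)+h^2\beta(r)^2/r$ |
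| $q_1^v-q_0^v$ | $h\beta(r)/r$ | $\beta(r)$ |
| $M_1^v-M_0^v$ | $h\beta(r)^2/r^2+\beta(h)\beta(r)/r$ | $\beta(r)^2/r$ |

In the middle column, the terms containing $\beta(h)$ come from replacing $y$ by $\Pi_0y$, or $\Pi_1$ by $\Pi_0$.

If $\alpha<1/2$, the first row sums to at most $Ch\beta(h)^2$. If $1/2<\alpha<1$, the other rows sum to at most $Ch\beta(h)^2$, $C\beta(h)$ and $C\beta(h)^2/h$. The smooth term $v_*$ obeys the same bounds. This proves the expansion in (3.1), as well as (3.2) and (3.3), for $(v,q^v,M^v)$.

*Step 3: estimates for $v$ when $h>\varepsilon_0s$.* We split the sums at $r=h$ again, using (2.7) and the bound $|Dv_r|\le C\beta(r)$ at points with margin $s$. The remainder in (3.1) is at most $Ch(1+\log_+(h/s))$, and $|q^v_1-q^v_0|\le C(1+\log_+(h/s))$. Together with $|M^v|\le C/s$, this gives the same three estimates.

In all cases $|v(x_1,t)-v(x_0,t)|\le C\lambda h$. This follows from the expansion if $h\le s$, and from (2.7) otherwise.

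*Step 4: conclusion.* Set

$$q=g'(v)q^v,\qquad M=g'(v)M^v+g''(v)\,\Pi q^v\otimes\Pi q^v.$$

Composition with $g$ adds errors of order $\lambda^2h^2$ in (3.1), $\lambda^3h^2(h/s)^\sigma$ in (3.2), and $\lambda^2h+s\lambda^3(h/s)^\sigma$ in (3.3). These are admissible since $h$ is bounded. In case (ii), (3.1) with $\theta=1$ follows from (3.2) if $h\le s$, and from (i) otherwise.

It remains to prove (3.4), which follows from (3.3) if $h>\varepsilon_0s$. Otherwise, for any $w\in\mathbb R^{N-1}$ with $|w|=h$, let $x\in\Gamma(t)$ be the point of the graph above $y'+w$. Compare the expansions (3.2) based at $x_0$ and at $x_1$, at the two points $x$ and $x_1$. Using (3.3), we get

$$|(q_0+M_0y-q_1)\cdot(x-x_1)|\le Ch\beta(h)^2.$$

The vertical component of $x-x_1$ is at most $Ch\beta(h)$, and $|q_1-q_0|\le C\beta(h)$ by Step 2. So the same bound holds with $(w,0)$ in place of $x-x_1$. This is (3.4). □

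## 4. A priori estimates for the eikonal equation

### 4.1. Improvement of the paraboloids

Along an extremal we write $q=q(\gamma(t))$, with $q=0$ for $t<0$. By Proposition 3.3, $q$ is bounded in $L^2(-t_0,\tau)$. That proposition controls $c$ only on the front, but in view of (2.1) this is enough.

**Lemma 4.1.** *Suppose that (3.1) holds for some $\theta\in(0,1]$. Then every extremal on $[-t_0,\tau]$ satisfies*

$$\dot\gamma=c\,\nu,\qquad\dot\nu=-\Pi q.\tag{4.1}$$

*Moreover (2.5) holds with exponent $\theta$, and*

$$z(\gamma(t)+y)\ge t\ \Longrightarrow\ \nu(t)\cdot y\ge-C\Lambda(t)|y|^{1+\theta},\qquad \Lambda(t)=1+\int_{-t_0}^t(\tau-t')^{-\theta}dt' .\tag{4.2}$$

**Proof:** Let $w$ be absolutely continuous on $[t_1,t_2]$, with $|w|\le h$ and $\nu\cdot\dot w=q\cdot w$. Set $d=\operatorname{dist}(\gamma+w,K(t))$. The nearest point $\pi$ is within $2h$ of $\gamma(t)$, so

$$c(\pi,t)\ge c(\gamma,t)+q\cdot w-|q|d-Ch^{1+\theta}(\tau-t)^{-\theta}.$$

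On the other hand $|\dot\gamma+\dot w|\le c(\gamma,t)+\nu\cdot\dot w+|\dot w|^2/(2A)$. By (2.1) and Gronwall's lemma,

$$d(t_2)\le C\Big(d(t_1)+\int_{t_1}^{t_2}\big(|\dot w|^2+h^{1+\theta}(\tau-t)^{-\theta}\big)dt\Big).\tag{4.3}$$

*The direction.* Let $p$ solve $\dot p=-(p\cdot\nu)q$ with $p(-t_0)=\nu(-t_0)$. Then $1/C\le|p|\le C$. Given $|y|\le1$, solve $\dot w=(q\cdot w)\nu$ with $w(t)=y$. The product $p\cdot w$ is constant. If it is nonpositive, then $d(-t_0)\le C|y|^2$, because $K(-t_0)$ is smooth. Thus (4.3) gives

$$p(t)\cdot y\le0\ \Longrightarrow\ \operatorname{dist}(\gamma(t)+y,K(t))\le C\Lambda(t)|y|^{1+\theta}.\tag{4.4}$$

We already know (2.5) for some exponent $\alpha>0$. Letting $y\to0$, we see that $\{p\cdot y\le0\}\subset\{\nu\cdot y\le0\}$ for $t<\tau$. Hence $p=|p|\nu$ and $\dot p=-|p|q$. This gives (4.1), and in particular $\|\nu\|_{C^{1/2}}\le C$.

*The interior estimate.* Let $x=\gamma(t)+y$ with $z(x)\ge t$, and let $h=|y|$. Let $R\ge h^2$ be the bound in (4.4) for vectors of length $2h$. We may assume that $h$ is small and that $R\le Ah/(2B)$, since (4.2) is trivial otherwise.

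Set $t_1=t-2R/A$. Then $|x-\gamma(t_1)|\le2h$ and $\operatorname{dist}(x,K(t_1))\ge2R$. By (4.4) at time $t_1$, we have $\nu(t_1)\cdot(x-\gamma(t_1))>0$. Hence $\nu(t)\cdot y\ge-CR-ChR^{1/2}\ge-CR$.

*The exterior estimate.* Let $s=\tau-t$ and $z(\gamma(t)+y)\le t$. We may assume that $h=|y|\le s/C$ and $a=\nu(t)\cdot y>0$. On $[t,t_2]$, with $t_2=t+s/2$, take

$$w(t')=a\frac{|p(t)|}{|p(t')|}\,\nu(t')+\frac{t_2-t'}{t_2-t}\,\Pi(t')y .$$

Then $w(t)=y$ and $|\dot w|\le Ch/s$. Since $p\cdot w$ is constant, $\nu\cdot\dot w=q\cdot w$. So (4.3) gives $d(t_2)\le Ch(h/s)^\theta$. But $w(t_2)=a'\nu(t_2)$ with $a/C\le a'\le Ca$, and (2.5) with exponent $\alpha$ gives $d(t_2)\ge a'/2$. The claim follows. □

**Corollary 4.2.** *Property $(\mathbf P_\alpha)$ holds for all $\alpha<1$, Proposition 3.3 (ii) holds for all $\sigma<1$, and Lemma 4.1 holds with $\theta=1$. If $x_0,x_1\in\Gamma(t)$ have margins $s_0,s_1$, then*

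$$|\nu_1-\nu_0|\le C\big(s_0^{-1}+\lambda(s_1)\big)|x_1-x_0| .\tag{4.5}$$

**Proof:** By Proposition 3.3 (i) and Lemma 4.1, $(\mathbf P_\alpha)$ implies $(\mathbf P_\theta)$ whenever $\theta\le2\alpha$ and $\theta<1$. We iterate, starting from Lemma 2.3. Then (3.1) holds with $\theta=1$, in which case $\Lambda(t)\le C\lambda(\tau-t)$. Lemma 3.1 gives (4.5). □

### 4.2. Linearization along an extremal

Let $\gamma_0,\gamma_1$ be extremals defined at least up to time $\bar\tau$. For $0\le t<\bar\tau$ we set

$$s=\bar\tau-t,\qquad Y=(y,\eta)=(\gamma_1-\gamma_0,\nu_1-\nu_0),\qquad\|Y\|=|y|+s^{1/2}|\eta| .$$

By (3.3) and (3.4), $|\Pi_0(q_1-q_0)|\le C|y|/s$. So (4.1) gives

$$|\dot y|\le C(|\eta|+\lambda|y|),\qquad|\dot\eta|\le C(|y|/s+\lambda|\eta|).\tag{4.6}$$

These inequalities imply $\frac{d}{dt}\|Y\|\le Cs^{-1/2}\|Y\|$. More generally, if a pair $Y$ satisfies (4.6) with additional terms $e_1,e_2\ge0$ on the right, then

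$$\|Y(t)\|\le C\Big(\|Y(t')\|+\int_{t'}^t(e_1+s^{1/2}e_2)\Big)\qquad(0\le t'\le t<\bar\tau).\tag{4.7}$$

In particular each $\xi\in\Gamma_0$ lies on a unique maximal extremal. We denote it by $X(\xi,\cdot)$, and its final time by $\tau(\xi)\in[0,T]$.

Along an extremal, define the linear map

$$\mathcal A(j,p)=\big(c\,p+(q\cdot j)\nu,\ -Mj+(q\cdot\nu)p+(q\cdot p)\nu\big).$$

A direct computation from (4.1) gives $\dot Y=\mathcal A_0Y+(E,E')$, where

$$\begin{aligned}E&=(c_1-c_0-q_0\cdot y)\nu_1+(q_0\cdot y)\eta,\\ E'&=M_0y-\Pi_0(q_1-q_0)+(q_0\cdot\eta)\eta-(\Pi_1-\Pi_0)(q_1-q_0).\end{aligned}\tag{4.8}$$

Solutions of the linear system $\frac d{dt}(j,p)=\mathcal A(j,p)$ satisfy (4.6). Their normal components solve the closed system

$$\tfrac d{dt}(\nu\cdot p)=2(q\cdot\nu)\,\nu\cdot p,\qquad \tfrac d{dt}(\nu\cdot j)=(q\cdot\nu)\,\nu\cdot j+c\,\nu\cdot p.\tag{4.9}$$

Let $(J,P)(\xi,t)$ be the matrix solution along $X(\xi,\cdot)$ with $(J,P)(\xi,0)=(\Pi,D^2d_0(\xi))$. Both matrices vanish on the normal to $\Gamma_0$ at $\xi$, and by (4.9) they take values in $\nu^\perp$. By (4.7), $|J|\le C$ and $|P|+|\dot J|\le Cs^{-1/2}$. So $J$ is uniformly $C^{1/2}$ in time, up to $t=\tau(\xi)$.

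**Lemma 4.3.** *Let $\gamma_i=X(\xi_i,\cdot)$ and $\delta=|\xi_1-\xi_0|$. For $0\le t<\bar\tau$,*

$$\|Y\|\le C\delta,\qquad\|Y-(J,P)(\xi_0,t)(\xi_1-\xi_0)\|\le C\delta^{5/4},\qquad|J(\xi_1,t)-J(\xi_0,t)|\le C\delta^{1/4}.$$

*The resulting bounds on $y$ and $J$ remain true at $t=\bar\tau$.*

**Proof:** The first bound is (4.7). Proposition 3.3 with $\theta=\sigma=1/4$ then gives

$$|E|+s^{1/2}|E'|\le C\delta^{5/4}s^{-3/4},\qquad\|(\mathcal A_1-\mathcal A_0)(J,P)(\xi_0,t)\|\le C\delta^{1/4}s^{-3/4}.$$

Both right-hand sides are integrable in time. The corresponding initial errors are $O(\delta^2)$ and $O(\delta)$. We apply (4.7) twice more, and conclude at $t=\bar\tau$ by continuity. □

**Lemma 4.4.** *There is $m\ge1$ such that, if $0\le t\le\tau(\xi)-s$ with $s>0$, and $t\le\tau(\xi_1)$, then*

$$|\xi_1-\xi|\le Cs^{-m}|X(\xi_1,t)-X(\xi,t)| .$$

*Moreover $J(\xi,t):T_\xi\Gamma_0\to\nu^\perp$ is invertible, and its inverse has norm at most $Cs^{-m}$.*

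**Proof:** At a time $t'<t$ the two extremals have margins $s+t-t'$ and $t-t'$. By (4.5) and (4.6),

$$|\dot y|\le C\big((s+t-t')^{-1}+\lambda(t-t')\big)|y| .$$

Gronwall's lemma, used backwards from $t$, gives the first claim.

By Lemma 3.2, $X(\xi,t)$ is a limit of points $X(\xi_k,t)\in\Gamma(t)$ from any unit direction $w\in\nu^\perp$. By the first claim and Lemma 4.3, $w=J(\xi,t)e$ for some $e\in T_\xi\Gamma_0$ with $|e|\le Cs^{-m}$. The two spaces have the same dimension, so this proves the second claim. □

### 4.3. The set of endpoints

Let $\Sigma_0$ be the set of points of $\Omega$ which lie on two different maximal extremals, and let

$$\Sigma_1=\{X(\xi,\tau(\xi));\ \xi\in\Gamma_0,\ \tau(\xi)<T\}.$$

We shall see in Section 6 that $\Sigma_1=\Sigma$.

**Proposition 4.5.** *The function $\tau$ is positive and Hölder continuous, and*

$$\Sigma_1=\Omega\cap\overline{\Sigma_0},\qquad\Omega\setminus\Sigma_1=\{X(\xi,t);\ 0<t<\tau(\xi)\}.$$

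*In the latter open set, $z$ is $C^1$ and $Dz=\nu/c$. If $\tau(\xi)<T$, then either $X(\xi,\tau(\xi))\in\Sigma_0$, or $J(\xi,\tau(\xi))e=0$ for some unit vector $e\in T_\xi\Gamma_0$.*

**Proof:** Let $U\subset\Omega$ be an open set disjoint from $\Sigma_0$. By compactness of extremals and of their directions, $\nu$ is a continuous function on $U$. At a point of differentiability we have $|Dz|=1/c$ and $Dz\cdot c\nu=1$, so $Dz=\nu/c$. Thus $z\in C^1(U)$. The integral curves of the continuous field $c\nu$ prolong extremals. Hence no maximal extremal ends in $U$.

Since $|\dot y|\le C\delta s^{-1/2}$, two different extremals cannot meet before some time $t_1\in(0,T)$ which depends only on the data. So $\tau(\xi)>0$ implies $\tau(\xi)\ge t_1$. Such points $\xi$ are dense, because $\Gamma_0\subset\overline\Omega$. By compactness, $\tau\ge t_1$ everywhere. Therefore $\Sigma_1\subset\Omega\cap\overline{\Sigma_0}$.

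Next we claim that, for $\rho=s^{5m}/C$, the open tube

$$U=\{x;\ 0<z(x)<\tau(\xi)-s,\ |x-X(\xi,z(x))|<\rho\}$$

does not meet $\Sigma_0$. Suppose that $X(\xi_1,t)=X(\xi_2,t)\in U$. Then $|\xi_i-\xi|\le Cs^{-m}\rho$ by Lemma 4.4, so $\xi_2-\xi_1$ is almost tangent to $\Gamma_0$ at $\xi$. By Lemmas 4.3 and 4.4,

$$0=|X(\xi_2,t)-X(\xi_1,t)|\ge\big(s^m/C-C(s^{-m}\rho)^{1/4}\big)|\xi_2-\xi_1| .$$

This forces $\xi_1=\xi_2$ and proves the claim. In particular $X(\xi,t)\notin\overline{\Sigma_0}$ for $0<t<\tau(\xi)$, and the two set identities follow.

If $|\xi_1-\xi|<\rho/C$, the extremal from $\xi_1$ stays in $U$ at positive times before $\tau(\xi)-s$, by Lemma 4.3. It cannot end there, so $\tau(\xi_1)\ge\tau(\xi)-s$. This is the Hölder continuity.

Finally, suppose that $x=X(\xi,\tau(\xi))\in\Sigma_1\setminus\Sigma_0$. Then $x$ is a limit of points $X(\xi_k,t_k)=X(\xi_k',t_k)$ with $\xi_k\ne\xi_k'$, and both $\xi_k$ and $\xi_k'$ tend to $\xi$. By Lemma 4.3, any limit $e$ of the directions of $\xi_k'-\xi_k$ satisfies $J(\xi,\tau(\xi))e=0$. □

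## 5. Smoothness outside the singular set

We need estimates which degenerate at most polynomially at $\Sigma_1$. Consider a base point $\gamma(t)=X(\xi,t)$, with $t\ge0$ and $s=\tau(\xi)-t>0$. We write $a\lesssim b$ for $a\le Cs^{-m}b$, and *near* means at distance at most $s^m/C$. The constants $C$ and $m$ may change from line to line, but do not depend on the base point.

By Lemma 4.4 and Proposition 4.5, points of the front near $\gamma(t)$ have margin $s/2$. We use the graph function $f$ of Lemma 3.2. Near the base point, (4.5), (3.1) and the identity $Dz=\nu/c$ give

$$|D^2f|\le C/s,\qquad D_\Gamma c=\Pi q,\qquad f_t=c\sqrt{1+|Df|^2},\qquad \mu=f_t\,dy'dt'.\tag{5.1}$$

### 5.1. Regularity in space

**Proposition 5.1.** *Near the base point, the $x'$-derivatives of any order of $f$ and $f_t$, and of the restrictions of $v$, $q$ and $M$ to the graph, are $\lesssim1$.*

**Proof:** For $a>2$, let $(\mathbf H_a)$ be the following statement.

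> Along each maximal extremal $\gamma$ there are polynomials $\tilde c(\cdot,t)$ of bounded degree, whose coefficients are Borel in $t$ and $\lesssim1$, such that $D\tilde c(\gamma(t),t)=q$ and
> $$|c-\tilde c|+h\,|D_\Gamma(c-\tilde c)|\lesssim h^a$$
> at all $x\in\Gamma(t)$ near $\gamma(t)$, where $h=|x-\gamma(t)|$.

By (3.2), such polynomials satisfy $\Pi D^2\tilde c\,\Pi=M$ at $\gamma(t)$. Proposition 3.3 gives $(\mathbf H_{9/4})$. We show that $(\mathbf H_a)$ implies $(\mathbf H_{a+1/2})$ when $a$ is not an integer.

*Step 1: a smooth model of the front.* The system

$$\dot x=\tilde c(x,t)\,\omega,\qquad\dot\omega=-(I-\omega\otimes\omega)D\tilde c(x,t)\tag{5.2}$$

preserves $|\omega|=1$ and has $(\gamma,\nu)$ as a solution. Its linearization there is $\mathcal A$, with the additional term $-(\nu\cdot j)\,\Pi D^2\tilde c\,\nu$ in the second component. The normal components still solve (4.9), so we can treat this term as a source in (4.7). The propagator between any two times $t'\le t''\le t$ is therefore $\lesssim1$. By Duhamel's formula, this remains true if the matrix of the linearized system is perturbed by at most $s^m/C$.

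Consequently, for $\xi_1\in\Gamma_0$ near $\xi$, the solution $(\tilde X,\tilde\nu)(\xi_1,\cdot)$ of (5.2) starting from $(\xi_1,Dd_0(\xi_1))$ exists on $[0,t]$, and all its $\xi_1$-derivatives are $\lesssim1$.

Let $\delta=|\xi_1-\xi|$. By Lemma 4.3, the true extremal from $\xi_1$ and its direction stay at distance $\lesssim\delta$ from $(\gamma,\nu)$. By (4.1) and $(\mathbf H_a)$, they solve (5.2) up to an error $\lesssim\delta^{a-1}$. Hence

$$|X-\tilde X|+|\nu-\tilde\nu|\lesssim\delta^{a-1}\quad\text{on }[0,t].\tag{5.3}$$

The analogue of (4.9) along each solution of (5.2) shows that $\tilde\nu$ is normal to the image of $\tilde X(\cdot,t')$. The differential of this map at $\xi$ is $J(\xi,t')$. By Lemma 4.4 its image is, near the base point, the graph of a function $\tilde f(\cdot,t')$. We have $\tilde f_t=\tilde c\,(1+|D\tilde f|^2)^{1/2}$, and all space derivatives of $\tilde f$ and $\tilde f_t$ are $\lesssim1$.

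By (5.3) and Lemma 4.4, $|D(f-\tilde f)(y',t')|\lesssim|y'-\gamma(t')'|^{a-1}$. Both graphs pass through $\gamma(t')$, and $|\gamma(t')|+|\nu(t')-e_N|\lesssim t-t'$. So there is $\rho=s^m/C$ such that, for $r\le\rho$, $|y'|\le3r$ and $\max(0,t-r^2)\le t'\le t$,

$$\begin{gathered}|f|+|\tilde f|\lesssim r^2,\qquad|Df|+|D\tilde f|\lesssim r,\\ |f-\tilde f|+r|D(f-\tilde f)|+|f_t-\tilde f_t|\lesssim r^a.\end{gathered}\tag{5.4}$$

For the last term we used $\big||Df|^2-|D\tilde f|^2\big|\lesssim r\cdot r^{a-1}$.

Such approximations exist at every nearby base point. By Campanato's characterization of Hölder spaces [2], $f(\cdot,t)$ and the restriction of $c$ to its graph have $C^a$ norms $\lesssim1$.

*Step 2: a better expansion of the temperature.* For $r\le\rho$, let

$$\bar v_r(x')=-\kappa r\iint G_1\Big(\zeta,\frac{\tilde f(x',t)-\tilde f(x'-r\zeta,t-r^2\theta)}r,\theta\Big)\tilde f_t(x'-r\zeta,t-r^2\theta)\,d\zeta\,d\theta,\tag{5.5}$$

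where $\zeta\in\mathbb R^{N-1}$ and $0<\theta<t/r^2$. This is the dyadic potential of the model front, evaluated on that front. All its derivatives are $\lesssim r$. Set

$$F_r(x',n)=v_r\big(x',\tilde f(x',t)+n,t\big)-\bar v_r(x').$$

Let $|x'|\le r$ and $|b|\lesssim r^2$. By (2.3) and (5.4), the $k$-th derivative of

$$x'\mapsto\partial_NG_r\big(x'-y',\tilde f(x',t)-b,t-t'\big)$$

is $\lesssim r^{-N-k}$. The same bound holds with $G_r$ in place of $\partial_NG_r$. We let $b$ run from $\tilde f(y',t')$ to $f(y',t')$, and integrate over a set of measure $Cr^{N+1}$. With (5.4) and (2.7), this gives, for $|x'|\le r$,

$$|D_{x'}^kF_r(x',0)|\lesssim r^{a+1-k},\qquad|D_{x'}^k\partial_nF_r(x',0)|\lesssim r^{1-k},\qquad|\partial_n^2F_r|\le C/r.\tag{5.6}$$

Now let $|x'|=h\le\rho$ and $n=(f-\tilde f)(x',t)$, so that $|n|\lesssim h^a$. If $r<h$, the vertical arguments of $G_r$ in the two terms of $F_r(x',n)$ are $f(x',t)-f(y',t')$ and $\tilde f(x',t)-\tilde f(y',t')$. Both are $\lesssim rh$, and their difference is $\lesssim rh^{a-1}$. The densities differ by $\lesssim h^a$. By (2.3) we get $|F_r(x',n)|\lesssim rh^a$.

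Let $T_r$ be the Taylor polynomial of $F_r(\cdot,0)$ at $0$, of degree $k=\lfloor a\rfloor+1$. The preceding bounds give

$$|F_r(x',n)-T_r(x')-n\,\partial_Nv_r(0,t)|\lesssim\begin{cases}h^{k+1}r^{a-k}+h^{a+1}+h^{2a}/r&\text{if }h\le r\le\rho,\\ rh^a+h^kr^{a+1-k}&\text{if }r<h.\end{cases}$$

Since $2<a<k<a+1$, the sum over $r$ is $\lesssim h^{a+1}(1+|\log h|)$. Up to this error, $v$ coincides on $\Gamma(t)$ with

$$\tilde v(x)=v_*(x,t)+\sum_{r>\rho}v_r(x,t)+\sum_{r\le\rho}\Big(\bar v_r(x')+T_r(x')+\big(x_N-\tilde f(x',t)\big)\partial_Nv_r(0,t)\Big).$$

By (5.6), all derivatives of $\tilde v$ are $\lesssim1$.

Let $c^\sharp$ be the Taylor polynomial of $g(\tilde v)$ at $0$, of degree $k$. The construction is Borel in $t$. We have $Dc^\sharp(0)=q$: this holds for the normal component by the definition of $q$, and for the tangential one by (3.1).

By Step 1, the restriction of $c-c^\sharp$ to the graph has $C^a$ norm $\lesssim1$. It is $\lesssim h^{a+1}(1+|\log h|)$ on $\{|x'|\le2h\}$. Interpolation on balls of radius $h^{1+1/a}$ gives

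$$|D_\Gamma(c-c^\sharp)|\lesssim h^{a-1/a}(1+|\log h|)\lesssim h^{a-1/2}.$$

This proves $(\mathbf H_{a+1/2})$.

*Step 3: conclusion.* Thus $(\mathbf H_a)$ holds for arbitrarily large $a$. Step 1 and (5.1) give the bounds for $f$, $c$ and $f_t$, and so for $\Pi q=D_\Gamma c$.

The restriction of $v_r$ to the graph is given by (5.5) with $f$ in place of $\tilde f$. Its derivatives are $\lesssim r$, which gives the bounds for $v$.

For the normal part of $q$, we use (2.3) and the same substitution $y'=x'-r\zeta$, $t'=t-r^2\theta$. By Taylor's formula, all $x'$-derivatives of $\nu(x)\cdot(x-y)$ are then $\lesssim r^2$. So all derivatives of $\nu\cdot Dv_r$ along the graph are $\lesssim r$, and we can sum over $r$. Finally, $M=\Pi D_\Gamma q$ by (3.4). □

### 5.2. Regularity in time

**Proposition 5.2.** *Assertion (i) of Theorem 1.2 holds with $\Sigma_1$ in place of $\Sigma$.*

**Proof:** We work locally, at positive times. Let $\hat v$ and $\hat v_r$ be the restrictions of $v$ and $v_r$ to the graph of $f$. For $b\ge0$, let $\mathcal C^b$ be the class of functions which are locally $C^b$ in $t$ with values in $C^k_{x'}$, for every $k$. By Proposition 5.1 and continuity, $f$ and $\hat v$ belong to $\mathcal C^0$.

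Suppose that $\hat v\in\mathcal C^b$. Repeated use of the equation $f_t=g(\hat v)\sqrt{1+|Df|^2}$ gives $f\in\mathcal C^{b+1}$. In (5.5), written for $f$, the difference quotient is an average of translates of $\zeta\cdot Df+r\theta f_t$. So $\hat v_r=O(r)$ in $\mathcal C^b$.

The derivative $\partial_t\hat v_r=\partial_tv_r+f_t\,\partial_Nv_r$ is given by integrals of the same form, with kernels $r^{-2}\partial_tG_1$ and $r^{-1}\partial_NG_1$. So $\hat v_r=O(1/r)$ in $\mathcal C^{b+1}$. By interpolation, $\hat v_r=O(r^{1/2})$ in $\mathcal C^{b+1/4}$. Hence $\hat v\in\mathcal C^{b+1/4}$.

By induction $f$ and $\hat v$ are smooth. So is $z$, since $f_t>0$. On each side of the front, $v$ is a continuous solution of the heat equation with smooth values on a smooth lateral boundary. It is therefore smooth up to that boundary [10, Chapter IV]. The jump relation follows from the equation for $v$. □

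## 6. Size of the singular set

### 6.1. Lipschitz continuity of the final time

We first reach the exponent $\sigma=1$ in (3.3) and (3.4), at a small cost in $s$.

**Lemma 6.1.** *If $x_0$ and $x_1=x_0+y$ belong to $\Gamma(t)$ and have margin $s$, then*

$$|q_1-q_0|+s|M_1-M_0|\le C|y|s^{-5/4},\qquad|\Pi_0(q_1-q_0)-M_0y|\le C|y|^2s^{-9/4}.$$

**Proof:** By Proposition 5.1, we can fix $\rho=s^m/C$ such that, within distance $10\rho$ of $x_0$, the front is a graph, its points have margin $s/2$, and the second derivatives of $q$ and $M$ along it are at most $1/\rho$. Then choose $\sigma<1$ such that $m(1-\sigma)\le1/4$.

For $h=|y|\ge\rho$ we have $(h/s)^\sigma\le Chs^{-5/4}$, and the claims follow from (3.3) and (3.4). Taking difference quotients of step $\rho$, we deduce that $|D_\Gamma q|+s|D_\Gamma M|\le Cs^{-5/4}$ within distance $2\rho$ of $x_0$. This gives the first claim for $h<\rho$. For the second, we integrate

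$$\Pi_0D_\Gamma q-M_0=(\Pi_0-\Pi)D_\Gamma q+(M-M_0)$$

along the graph from $x_0$ to $x_1$, using $|\Pi-\Pi_0|\le Ch/s$. □

In the next proof, the alternative between double points and focal points, and the use of the symplectic form, come from the theory of the cut locus; see [4, 9, 11]. Here the coefficients may blow up at the final time.

**Proposition 6.2.** *The function $\tau$ is Lipschitz continuous on $\Gamma_0$, with a constant which depends only on the data and on $T$.*

**Proof:** Since $\tau$ is continuous, it suffices to prove that, at every $\xi\in\Gamma_0$,

$$\limsup_{\xi_2\to\xi}\frac{\tau(\xi_2)-\tau(\xi)}{|\xi_2-\xi|}\le C.\tag{6.1}$$

We may assume that $\tau=\tau(\xi)<T$, and consider only points with $\Delta=\tau(\xi_2)-\tau>0$. Set $\delta=|\xi_2-\xi|$ and $s=\tau-t$.

We start with a remark. If a nonzero pair $(y,\eta)$ satisfies (4.6) on $[0,\tau)$ and $y(\tau)=0$, then $\eta$ has a limit at $\tau$, and

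$$\vartheta:=|\eta(\tau)|>0,\qquad|\eta|\le C\vartheta,\qquad|y|\le C\vartheta s.\tag{6.2}$$

Indeed, (4.7) gives $|\eta|+|\dot y|=O(s^{-1/2})$. So $y=O(s^{1/2})$ and $\dot\eta$ is integrable, with $\vartheta\le C(|y(0)|+|\eta(0)|)$. Let $\eta^*(t)=\sup_{[t,\tau]}|\eta|$. Gronwall's lemma, used backwards, gives first $|y|\le Cs\eta^*$. Then $|\dot\eta|\le C\lambda\eta^*$, and so $\eta^*\le C\vartheta$. This proves (6.2).

By Proposition 4.5 there are two cases.

*Case 1: another extremal $\gamma_1$ reaches $x=X(\xi,\tau)$.* Let $(y,\eta)$ be the pair associated with $\gamma_0=X(\xi,\cdot)$ and $\gamma_1$. It satisfies (6.2). By (4.8), (3.1) with $\theta=1$, and Lemma 6.1,

$$|E|\le C\vartheta^2\lambda s,\qquad|E'|\le C\vartheta^2s^{-1/4}.$$

For a unit vector $e\in T_\xi\Gamma_0$, let $(j,p)=(J,P)(\xi,\cdot)e$ and $W=\eta\cdot j-y\cdot p$. The matrix $M$ is symmetric, and $j$ and $p$ are orthogonal to $\nu_0$. Hence

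$$\dot W=(q_0\cdot\nu_0)W+E'\cdot j-E\cdot p+(q_0\cdot j)(\eta\cdot\nu_0)-(q_0\cdot p)(y\cdot\nu_0).$$

Here $\eta\cdot\nu_0=-|\eta|^2/2$, and $|y\cdot\nu_0|\le C|y|^2/s$ by Lemma 4.1 with $\theta=1$. Also $|j|\le C$ and $|p|\le Cs^{-1/2}$. Therefore

$$|\dot W|\le C\lambda|W|+C\vartheta^2s^{-1/4}.$$

Since $D^2d_0$ is symmetric, $|W(0)|\le C|y(0)|^2\le C\vartheta^2$. Letting $t\to\tau$, we obtain

$$|\nu_1(\tau)\cdot J(\xi,\tau)e|\le C\vartheta^2.\tag{6.3}$$

In the rest of this case, $c$, $\nu_0$ and $\nu_1$ are evaluated at time $\tau$. We claim that

$$z(x+w)\le\tau+\nu_1\cdot w/c+o(|w|).\tag{6.4}$$

Indeed, the Lipschitz constant of $z$ on small balls about $x$ tends to $1/c$. Comparing with the point $\gamma_1(\tau-k|w|)$, for a fixed $k>0$, gives

$$z(x+w)\le\tau-k|w|+\big|w+ck|w|\nu_1\big|/c+o(|w|).$$

Letting $k\to\infty$ proves (6.4).

As $\xi_2\to\xi$, Lemma 4.3 and the equicontinuity of the directions give

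$$X(\xi_2,\tau+\Delta)=x+J(\xi,\tau)(\xi_2-\xi)+c\Delta\,\nu_0+o(\delta+\Delta).$$

At this point $z=\tau+\Delta$. Since $1-\nu_0\cdot\nu_1=\vartheta^2/2$, (6.3) and (6.4) yield

$$\vartheta^2\Delta\le C\vartheta^2\delta+o(\delta+\Delta).$$

The number $\vartheta>0$ does not depend on $\xi_2$, so (6.1) follows.

*Case 2: $J(\xi,\tau)e=0$ for a unit vector $e\in T_\xi\Gamma_0$.* The remark applies to $(j,p)=(J,P)(\xi,\cdot)e$. Since $|j(0)|=1$, it gives

$$|j|\le Cs,\qquad |p|\le C,\qquad |p(\tau)|\ge1/C.$$

Let $(j_2,p_2)=(J,P)(\xi_2,\cdot)e$, and let $\mathcal A_2$ be the linear map along $X(\xi_2,\cdot)$. By Lemmas 4.3 and 6.1, the two components of $(\mathcal A_2-\mathcal A)(j,p)$ are at most $C\delta s^{-1/4}$ and $C\delta s^{-5/4}$. So (4.7) gives

$$|j_2-j|+s^{1/2}|p_2-p|\le C\delta .$$

At time $\tau-\delta$, for small $\delta$, we thus have $|j_2|\le C\delta$ and $|p_2|\ge1/C$.

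On the other hand, at this time the extremals starting close enough to $\xi_2$ have margin $\Delta$. Differentiating (4.5) at $\xi_2$, by means of Lemma 4.3, gives $|p_2|\le C|j_2|/\Delta$. Hence $\Delta\le C\delta$, which is (6.1). □

### 6.2. Proof of Theorem 1.2

By (6.2), two different extremals which meet do so with different directions. At a point of differentiability, each of these directions would equal $c\,Dz$. So $z$ is not differentiable at any point of $\Sigma_0$. Since $z$ is $C^1$ in $\Omega\setminus\Sigma_1$ and $\Sigma_1=\Omega\cap\overline{\Sigma_0}$, we have $\Sigma=\Sigma_1$. Assertion (i) is now Proposition 5.2.

By Lemma 4.3 and Proposition 6.2, the map $\xi\mapsto X(\xi,\tau(\xi))$ is Lipschitz continuous on $\Gamma_0$. It maps the open set $\{\tau<T\}$ onto $\Sigma$, so $\mathcal H^{N-1}(\Sigma)\le C$. Since $z$ is $1/A$-Lipschitz, Eilenberg's inequality [6, 2.10.25] gives

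$$\int_0^T\mathcal H^{N-2}\big(\Sigma\cap\{z=t\}\big)\,dt\le \frac{C}{A}\,\mathcal H^{N-1}(\Sigma).$$

This proves (ii).

For (iii), assign to each point of $K_0$ its component. Assign to each point of $\Omega\setminus\Sigma$ the component of $K_0$ from which its unique extremal starts. By compactness of extremals, this assignment is locally constant on $(K_0\cup\Omega)\setminus\Sigma$. Under the assumption of (iii), $\Sigma$ therefore disconnects a component of the open set $K_0\cup\Omega$. Moreover $\Sigma$ is relatively closed in this set, since $\inf\tau>0$. A relatively closed $\mathcal H^{N-1}$-null set cannot disconnect a connected open subset of $\mathbb R^N$. Hence $\mathcal H^{N-1}(\Sigma)>0$. □
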